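# Growth constants and limits for uniform random intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classes of graphs and partial orders in which each vertex is an object with $d\ge2$ endpoints, and adjacency is decided by comparing endpoints. Examples are box graphs, trapezoid graphs, multiple-interval graphs and orders of bounded dimension. Provided that distinct objects can be told apart, we prove that every such class has $n!^d\gamma^{n+o(n)}$ labeled members on $n$ vertices. We also prove that a uniform member satisfies a large deviation principle in the space of graph limits. One variational problem gives both $\gamma$ and the possible limits.

For boxes and orders, the density of a uniform member stays bounded below as the dimension grows, whereas that of a uniform representation decays exponentially. We also prove the analogue for unit cubes of a conjecture of McDiarmid and Müller on unit disk graphs. The main ingredient is a stability theorem for the number of acyclic orientations of a graph.

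## 1. Introduction

### 1.1. Background: graphs defined by comparing endpoints

A tuple of geometric shapes, called a *seed*, defines a graph in which intersecting shapes are adjacent. For many kinds of shapes, this graph depends only on the order of $d$ endpoints per shape along one or several lines. This is the case for:

- *permutation, circle, interval* and *circular-arc graphs* ($d=2$);
- *trapezoid graphs*, given by trapezoids between two parallel lines ($d=4$);
- *graphs of boxicity at most $k$*, given by axis-parallel boxes in $\mathbb R^k$ ($d=2k$);
- *$k$-interval graphs*, given by unions of $k$ intervals ($d=2k$);
- *$k$-polygon-circle graphs*, given by $k$-gons inscribed in a circle ($d=k$).

*Partial orders of dimension at most $d$*, given by points of $\mathbb R^d$ compared coordinatewise, are of the same nature.

How many members does such a class have, and what does a typical member look like? The closest earlier results are the following.

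- Sauermann [18] proved that algebraically defined classes with $d$ degrees of freedom, in which distinct objects can be told apart, have $n^{(d+o(1))n}$ labeled members. Special cases appear in [1, 2]. To our knowledge, the next term was not known for rectangles, trapezoids or three-dimensional orders.
- Finer counts are known in special cases with $d=2$. Two-dimensional orders were counted by El-Zahar and Sauer [11] and by Winkler [22]. Bukh and Jeffs [6], using [5], showed that there are $n!^2(6/\pi^2)^nn^{O(1)}$ labeled interval graphs.
- Bassino, Bouvel, Féray, Gerin and Pierrot [3] found the graphon limits of uniform permutation and circle graphs. They also showed that uniform unit interval graphs are not dense.
- Hatami, Janson and Szegedy [13] showed that the limits of uniform graphs in a hereditary class maximize an entropy of order $n^2$. That entropy vanishes on all the classes above, so it does not select a limit.
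- McDiarmid and Müller [16] proved that there are $n^{2n}e^{O(n)}$ labeled unit disk graphs. They conjectured that this number is $n^{2n}(\alpha+o(1))^n$ for a constant $\alpha$.

### 1.2. Graphs with many seeds and overview of the results

The method of [3] passes from uniform seeds to uniform graphs by using the fact that indecomposable graphs have essentially one seed. This fails for boxes. Two consecutive endpoints can often be exchanged without changing the graph, and whether they can depends on the remaining coordinates. The resulting exponential multiplicities vary from graph to graph.

We compute these multiplicities. Say that two endpoints *conflict* if exchanging them changes the graph. Once the approximate positions of the objects are known, the graph essentially records an acyclic orientation of the conflict graph in each short window. Counting these orientations gives a functional $\Phi$ on distributions of objects. Its maximum determines the growth constant, and its maximizers describe the typical graphs.

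When all endpoints on a common axis conflict, $\Phi$ reduces to an entropy, as in the large deviation principle for permutations [14]. The two graphon limits of [3] then follow in a few lines.

**Remark 1.1.** We do not prove that the maximizers of $\Phi$ always define a single graph limit, and we do not evaluate $\gamma$ in closed form for rectangles. Disks are outside our framework, so the conjecture of [16] is proved only in its $\ell^\infty$ version.

### 1.3. Outline of the article

- Section 2 defines the models and states the results.
- Section 3 gives the tools on acyclic orientations. Two proofs are postponed to Appendix A.
- Sections 4 and 5 prove matching upper and lower bounds, and Section 6 deduces the general theorems.
- Section 7 treats boxes and orders, and Section 8 treats unit cubes.

## 2. Results

### 2.1. Endpoint models

Fix $d\ge2$ and a finite set $\Lambda$ of colors. An *object* is a point $x=(\kappa;x_1,\dots,x_d)\in\Lambda\times(0,1)^d$ whose coordinates, called *endpoints*, are distinct.

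**Definition 2.1.** An *endpoint model* consists of a nonempty set $\Omega$ of objects and a rule $w(x,y)\in\{0,1\}$, defined when $x,y\in\Omega$ have no common endpoint. Both are required to be invariant under increasing homeomorphisms of $(0,1)$.

Put $\bar w(x,y)=(w(x,y),w(y,x))$. The model is *twin-free* if for all $x\ne x'$ in $\Omega$ there is $y\in\Omega$ with $\bar w(x,y)\ne\bar w(x',y)$.

A *seed* is a tuple $\mathbf x=(x^1,\dots,x^n)\in\Omega^n$ with $dn$ distinct endpoints. Its graph $G(\mathbf x)$ has an arc $u\to v$ when $w(x^u,x^v)=1$. For symmetric $w$ this is an ordinary graph. Let $\mathcal G_n$ be the set of these labeled graphs, and $\widetilde{\mathcal G}_n$ the set of their isomorphism classes.

All the classes listed in Section 1.1 come from twin-free models. When there are several axes, each is identified with $(0,1)$ and the rule ignores comparisons between different axes. In the intersection models, two different shapes are distinguished by a third one that meets only one of them. For orders, if $x'_j>x_j$, a point slightly above $x$ is not above $x'$. Twin-freeness is also the hypothesis used in [18].

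### 2.2. Growth constants and limits

Let $K$ be a symmetric measurable relation on a space $S$. For a finite measure $z$ on $S$, set
$$Z_K(z)=\sum_{k\ge0}\frac{(-1)^k}{k!}\,z^{\otimes k}\{(v_1,\dots,v_k):\ v_i,v_j\text{ are unrelated for all }i\ne j\}.$$
Call $z$ *admissible* if $Z_K(sz)>0$ for all $s\in[0,1]$. This is a continuous form of Shearer's condition [19]. For a probability measure $\nu$ on $S$, put
$$A(K,\nu)=\inf\Big\{-\int\log\zeta\,d\nu:\ \log\zeta\text{ is bounded and }\zeta\nu\text{ is admissible}\Big\}.$$

Let $\mathcal M$ be the set of probability measures $\mu$ on the closure of $\Omega$ in $\Lambda\times[0,1]^d$ for which a uniformly chosen endpoint of a $\mu$-random object is uniform on $[0,1]$. It is compact for weak convergence. If $\mu$ has density $\rho$, let $h(\mu)=-\int\rho\log\rho$. Otherwise let $h(\mu)=-\infty$.

For $t\in(0,1)$ let $S_t=\{(x,i):x\in\Omega,\ x_i=t\}$. Two elements $(x,i),(y,j)$ of $S_t$ with no other common endpoint *conflict* if $\bar w(x,y)$ changes when $x_i$ moves from just below $t$ to just above $t$. Call this relation $K_t$.

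If $\mu\in\mathcal M$ has density $\rho$, let $\nu_t$ be the measure on $S_t$ with density $\rho/d$ with respect to the remaining $d-1$ coordinates. It is a probability measure for almost every $t$. Define
$$\boxed{\ \Phi(\mu)=d\log d+h(\mu)+d\int_0^1A(K_t,\nu_t)\,dt\ }$$
when $h(\mu)>-\infty$, and $\Phi(\mu)=-\infty$ otherwise.

**Theorem 2.2.** *In every twin-free endpoint model, $\Phi$ is upper semicontinuous and has a finite maximum. With $\gamma=\exp(\max_{\mathcal M}\Phi)$,*
$$|\mathcal G_n|=n!^{d}\,\gamma^ne^{o(n)},\qquad |\widetilde{\mathcal G}_n|=n!^{d-1}\gamma^ne^{o(n)}.$$

Graph limits are taken in the sense of convergence of all induced subgraph densities. For undirected graphs this is graphon convergence [15]; see [10] for directed graphs. If $\mu\in\mathcal M$ has a density, let $W_\mu$ be the graph limit whose $k$-vertex samples are the graphs of $k$ independent $\mu$-random objects.

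**Theorem 2.3.** *In a twin-free endpoint model, let $\mathbf G_n$ be uniform in $\mathcal G_n$ or in $\widetilde{\mathcal G}_n$. Then $\mathbf G_n$ satisfies a large deviation principle with speed $n$ and good rate function*
$$I(W)=\log\gamma-\sup\{\Phi(\mu):\ \Phi(\mu)>-\infty,\ W_\mu=W\}.$$
*In particular, $\mathbf G_n$ lies outside any given neighborhood of $\{W_\mu:\Phi(\mu)=\log\gamma\}$ with exponentially small probability. Almost surely, all its accumulation points belong to this set.*

### 2.3. Boxes and partial orders

In a uniform seed, two boxes in $\mathbb R^{d/2}$ meet with probability $(2/3)^{d/2}$, and two points of $\mathbb R^d$ are comparable with probability $2^{1-d}$. Uniform graphs and orders behave very differently.

**Theorem 2.4.** *There is an absolute constant $c>0$ with the following property. For graphs of boxicity at most $d/2$ ($d$ even), and for orders of dimension at most $d$,*
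$$(c/d)^d\le\gamma\le(2e^2/d)^d.$$
*For each fixed $d\ge2$, a uniform member on $n$ vertices, labeled or unlabeled, has at least $c\binom n2$ edges or comparable pairs, except with exponentially small probability.*

### 2.4. Unit cube graphs

Let $\mathcal C_n$ be the set of labeled intersection graphs of $n$ axis-parallel unit cubes in $\mathbb R^d$, and $\widetilde{\mathcal C}_n$ its unlabeled version. For $d=2$ these are the unit disk graphs of the $\ell^\infty$ norm, or equivalently of the $\ell^1$ norm.

**Theorem 2.5.** *For every $d\ge2$ there is $\gamma_\infty\in(0,\infty)$ such that*
$$|\mathcal C_n|=n!^d\gamma_\infty^ne^{o(n)},\qquad|\widetilde{\mathcal C}_n|=n!^{d-1}\gamma_\infty^ne^{o(n)}.$$
*There is also $c_d>0$ such that a uniform member of either set has a clique of size at least $c_dn$, except with exponentially small probability.*

Thus the nondense behavior of unit interval graphs found in [3] is specific to dimension one.

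## 3. Preliminary: acyclic orientations

Let $a(G)$ be the number of acyclic orientations of a graph $G$. We have
$$\prod_v\frac{1+\deg v}{e}\le a(G)\le\prod_v(1+\deg v).\tag{3.1}$$
The lower bound follows from [12]. The upper bound holds because an acyclic orientation is determined by its out-degrees.

Inclusion–exclusion on sources gives $\sum_I(-1)^{|I|}a(G-I)=0$ for nonempty $G$, where $I$ ranges over independent sets. Integrating yields the identity of Cartier and Foata [7],
$$\frac1{Z_K(sz)}=\sum_{k\ge0}\frac{s^k}{k!}\int a(K[v_1,\dots,v_k])\,dz^{\otimes k}.\tag{3.2}$$
Here $K[v_1,\dots,v_k]$ is the graph on $\{1,\dots,k\}$ joining $i\neq j$ when $v_i,v_j$ are related.

The function $s\mapsto Z_K(sz)$ is entire. By Pringsheim's theorem, $z$ is therefore admissible exactly when (3.2) has radius of convergence greater than $1$. Hence an admissible measure stays admissible if the relation is made smaller. Also $A(K,\nu)\le0$, with equality for the complete relation.

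Let $K$ now be a finite graph with a loop at every vertex. For a vector $\mathbf m$ of nonnegative integers with sum $m$, let $K[\mathbf m]$ be obtained by replacing each vertex $v$ by a clique of size $m_v$, and each edge by a complete bipartite graph.

**Lemma 3.1.** *If $m\to\infty$ and $\mathbf m/m\to\nu$, then*
$$\frac1m\log\frac{a(K[\mathbf m])}{m!}\to A(K,\nu).$$
*The function $\nu\mapsto A(K,\nu)-\sum_v\nu_v\log\nu_v$ is continuous and concave.*

The next statement is our main tool. It says that deleting $o(m^2)$ edges costs only a factor $e^{o(m)}$, provided that we may set vertices aside and credit each of them with $\varepsilon m$ choices.

**Proposition 3.2.** *For every $\varepsilon\in(0,1)$ there is $\eta>0$ such that the following holds for large $m$. Let $G$ have $m$ vertices, and let $H$ be a subgraph containing all but at most $\eta m^2$ edges of $G$. Then there is $U\subseteq V(H)$ with*
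$$a(G)\le e^{\varepsilon m}\,a(H[U])\,(\varepsilon m)^{|V(H)\setminus U|}\prod_{v\notin V(H)}(1+\deg_Gv).$$

Both results are proved in Appendix A. Continuity of chromatic polynomials along dense graph sequences was studied in [9], at arguments larger than $8m$. The number $a(G)$ corresponds to the argument $-1$, which that work does not cover.

## 4. The upper bound

In this section we encode graphs by approximate positions and acyclic orientations. We then identify the growth rate of the number of codes.

### 4.1. Encoding

Let $q$ be a power of two. The *bins* are the intervals $I_b=((b-1)/q,b/q)$. A *cell* is a set $Q=\{\kappa\}\times I_{b_1}\times\dots\times I_{b_d}$ that meets $\Omega$. It is *proper* if $b_1,\dots,b_d$ are distinct, in which case $Q\subseteq\Omega$.

A *letter* of bin $b$ is a pair $(Q,i)$ with $b_i=b$. Two letters of bin $b$ are *in general position* if their cells are proper and have no other bin in common. Whether the corresponding endpoints conflict then depends only on the letters.

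Let $K_b$ join two letters of bin $b$ if they conflict or are not in general position. Since $d\ge2$, every letter has a loop.

A *count vector* $\mathbf n=(n_Q)$, with sum $n$, prescribes the number of objects in each cell. Let $K_b[\mathbf n]$ be the corresponding blow-up of $K_b$. Its $m_b$ vertices are the endpoints in bin $b$. Put
$$T(\mathbf n)=\frac{n!}{\prod_Qn_Q!}\prod_{b=1}^qa(K_b[\mathbf n]).$$

**Lemma 4.1.** *At most $T(\mathbf n)/n!$ unlabeled graphs have a seed with count vector $\mathbf n$.*

*Proof.* The order of the endpoints orients each $K_b[\mathbf n]$ acyclically. Together with the cells, these orientations determine the graph.

Indeed, suppose two objects have endpoints in general position. That pair is then the only comparison not settled by the cells, and it is recorded whenever it matters. For any other two objects, every comparison not settled by the cells is recorded.

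Finally, relabelings within cells act freely on the tuples of orientations, because the first endpoints of the objects in a cell form a clique. ∎

For $\mu\in\mathcal M$, let $\nu_b(Q,i)=q\mu(Q)/d$. This is a probability distribution on the letters of bin $b$. Set
$$\Phi_q(\mu)=d\log\frac dq-\sum_Q\mu(Q)\log\mu(Q)+\frac dq\sum_bA(K_b,\nu_b).$$
Cell boundaries are null for all measures in $\mathcal M$, so $\Phi_q$ is continuous. By Lemma 3.1 and Stirling's formula,
$$n_Q/n\to\mu(Q)\text{ for all }Q\quad\Longrightarrow\quad T(\mathbf n)=n!^de^{n\Phi_q(\mu)+o(n)}.\tag{4.1}$$

We associate a measure $\mu_{\mathbf x}\in\mathcal M$ with each seed. First move its endpoints, keeping their order, to the midpoints of $dn$ equal subintervals. Then spread mass $1/n$ uniformly over the cube of side $1/(dn)$ centered at each object. For $\mathcal U\subseteq\mathcal M$, let $\mathcal G_n(\mathcal U)$ and $\widetilde{\mathcal G}_n(\mathcal U)$ consist of the graphs having a seed with $\mu_{\mathbf x}\in\mathcal U$.

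Such a graph has a seed with $n_Q=n\mu_{\mathbf x}(Q)+O(q)$, and there are polynomially many count vectors. Lemma 4.1, (4.1) and compactness give
$$|\mathcal G_n(\mathcal U)|\le n!\,|\widetilde{\mathcal G}_n(\mathcal U)|\le n!^d\exp\Big(n\sup_{\mathcal U}\Phi_q+o(n)\Big).\tag{4.2}$$

### 4.2. Letting the bins shrink

**Proposition 4.2.** *For every $\mu\in\mathcal M$, we have $\Phi_q(\mu)\to\Phi(\mu)$ as $q\to\infty$.*

*Proof.* Let $\mu_q$ spread the mass $\mu(Q)$ uniformly over each cell. Then
$$h(\mu_q)=-\sum_Q\mu(Q)\log\mu(Q)-d\log q\ \longrightarrow\ h(\mu),$$
by the convergence of relative entropy along refining partitions. Since $A\le0$, this settles the case $h(\mu)=-\infty$. Assume now that $h(\mu)$ is finite.

For $t\in I_b$, let $\nu_t^q$ be the image of $\nu_t$ on the letters of bin $b$. Its average over $t\in I_b$ is $\nu_b$. Put $\delta_q(t)=\mathrm{KL}(\nu^q_t\|\nu_b)$, where KL denotes relative entropy. Apply the data processing inequality to the triple $(x_i,Q,i)$, with $i$ uniform. This gives
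$$\int_0^1\delta_q(t)\,dt\le\mathrm{KL}(\mu\|\mu_q)=h(\mu_q)-h(\mu)\to0.$$

Pull $K_b$ back to a relation $K_t^q$ on $S_t$. For almost every $t$, these relations decrease to $K_t$ almost everywhere. Write $A_t=A(K_t,\nu_t)$. Monotonicity of admissibility gives $A_t\le A(K_b,\nu_t^q)$.

Conversely, suppose that $\zeta\nu_t$ is admissible for $K_t$ and $\log\zeta$ is bounded. By dominated convergence, $Z_{K_t^q}(s\zeta\nu_t)\to Z_{K_t}(s\zeta\nu_t)$ uniformly for $s\in[0,1]$. Let $\bar\zeta$ be the conditional mean of $\zeta$ given the letter, with value $1$ on null letters. Then $\bar\zeta\nu_t^q$ is admissible for $K_b$ when $q$ is large. Jensen's inequality now yields
$$A(K_b,\nu_t^q)\to A_t\quad\text{for almost every }t.\tag{4.3}$$
In particular, $A_t$ is measurable in $t$.

Consider a subsequence along which $\delta_q\to0$ almost everywhere. Pinsker's inequality gives $\|\nu_t^q-\nu_b\|_1\to0$. Replacing $\nu_t^q$ by $\nu_b$ therefore changes the functions $Z$ and the integrals of $\log\bar\zeta$ above by $o(1)$. Hence $\limsup A(K_b,\nu_b)\le A_t$. Every subsequence has such a further subsequence, so Fatou's lemma gives
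$$\limsup_q\frac1q\sum_bA(K_b,\nu_b)\le\int_0^1A_t\,dt.$$
In the other direction, the concavity in Lemma 3.1 gives
$$\int_0^1A_t\,dt\le\int_0^1A(K_b,\nu_t^q)\,dt\le\frac1q\sum_bA(K_b,\nu_b)+\int_0^1\delta_q(t)\,dt.\qquad∎$$

## 5. The lower bound

Throughout this section the model is twin-free. Our goal is the following statement.

**Proposition 5.1.** *If $\mathcal U\subseteq\mathcal M$ is open and $\mu\in\mathcal U$, then*
$$\liminf_n\frac1n\log\frac{|\mathcal G_n(\mathcal U)|}{n!^d}\ge\Phi(\mu).$$

The codes of Section 4 record some comparisons that the graph cannot see. We remove them with Proposition 3.2. The endpoints set aside in that step are then reinserted among a small family of auxiliary objects.

### 5.1. Auxiliary objects

Let $g(x)$ be the smallest distance between two of the numbers $0,1,x_1,\dots,x_d$, and put $g(Q)=\inf_Qg$. Call a cell *wide* if $g(Q)\ge d/q$. Let $\omega$ be normalized Lebesgue measure on $\Omega$. Let $\operatorname{dist}$ be the sup distance between objects of the same color, and $1$ between objects of different colors.

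**Lemma 5.2.**

(a) *If $Q$ is wide, each letter $(Q,i)$ conflicts with at least $(qg(Q)/d)^{d-1}$ letters in general position with it.*

(b) *There is $c>0$ such that, for all $x,x'\in\Omega$,*
$$\delta(x,x'):=\omega\{y:\bar w(x,y)\ne\bar w(x',y)\}\ge c\,g(x)^d\operatorname{dist}(x,x').$$

*Proof.* Every $(x,i)$ conflicts with some $(y,j)$. Otherwise, by invariance, sliding $x_i$ slightly would never change $\bar w(x,\cdot)$, contradicting twin-freeness.

The other $d-1$ endpoints of $y$ can be moved freely within the gaps between the endpoints of $x$, as long as their order is kept. For $x\in Q$, each gap contains at least $qg(Q)\ge d$ bins not used by $Q$. This proves (a).

For (b), put $\xi=g(x)\operatorname{dist}(x,x')/4$. Suppose first that some $x_i$ is at distance at least $\xi$ from all endpoints of $x'$. Take $(y,j)$ as above, with its other endpoints in the middle halves of the gaps of $x$. Let $y^\pm$ be obtained by setting $y_j=x_i\pm s$, where $0<s<\xi$. Then
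$$\bar w(x,y^+)\ne\bar w(x,y^-),\qquad\bar w(x',y^+)=\bar w(x',y^-).$$
So one of $y^\pm$ distinguishes $x$ from $x'$. The objects obtained in this way have measure at least a constant times $\xi g(x)^{d-1}$.

Otherwise, the endpoints of $x'$ can be matched with those of $x$ at distances less than $\xi$. Slide them onto the endpoints of $x$ to obtain $x''\in\Omega$. We have $x''\neq x$, since $\xi<\operatorname{dist}(x,x')$.

Choose $y$ distinguishing $x$ from $x''$, and move its endpoints into the middle halves of the gaps of $x$, keeping their order. All the resulting objects distinguish $x$ from $x'$. They have measure at least a constant times $g(x)^d$. ∎

**Lemma 5.3.** *There is $c_1>0$ such that, for every $q$ and all large $k$, there are at least $(c_1k)^{dk}$ seeds of size $k$ with distinct labeled graphs, each having at least $c_1kq^{-d}$ objects in every proper cell.*

*Proof.* Take $x^1,\dots,x^k$ independent with law $\omega$, and let $P_l=(\bar w(x^l,x^u))_{u<l}$. Write $\operatorname{Ent}$ for Shannon entropy. By Jensen's inequality,
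$$\operatorname{Ent}(P_l\mid x^1,\dots,x^{l-1})\ge-\int\log\Big(\int(1-\delta(x,x'))^{l-1}\,d\omega(x')\Big)d\omega(x).$$
By Lemma 5.2(b), the inner integral is $O((lg(x)^d)^{-d})$. Since $\log g$ is integrable, the right side is at least $d\log l-O(1)$. The chain rule gives
$$\operatorname{Ent}(G(\mathbf x))\ge dk\log k-O(k).$$

Let $\mathcal E$ be the event that every proper cell contains at least $kq^{-d}/(2|\Lambda|)$ objects. Its complement has exponentially small probability. If $Y$ graphs arise on $\mathcal E$, then
$$\operatorname{Ent}(G(\mathbf x))\le\log2+\log Y+\mathbb P(\mathcal E^c)\log\big(|\Lambda|^k(dk)!\big).$$
The result follows. ∎

### 5.2. Removing invisible comparisons

Consider a count vector $\mathbf n$ with $m_b=(1+o(1))dn/q$ for each $b$. Assume that the bins of a uniformly chosen object satisfy
$$\operatorname{Ent}(b_1,\dots,b_d)\ge d\log q-h_*.\tag{5.1}$$

We keep the objects in some set of wide cells and discard the other $r$ objects. Let $\mathbf n'$ be the count vector of the $n'=n-r$ kept objects. Let $H_b$ be the graph on their endpoints in bin $b$ whose edges are the conflicts in general position.

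For use in Section 8, suppose that the colors carry a symmetric, reflexive *neighbor* relation, with at most $\Delta$ neighbors per color. Suppose also that $K_b$ joins only letters of neighboring colors. For an endpoint model, take all colors to be neighbors.

**Lemma 5.4.** *The cells that are not wide contain $O(n/\log q)$ objects, with a constant depending only on $d,h_*$.*

*Given $\varepsilon\in(0,1)$, there are $\beta>0$ and $q_0$, depending only on $\varepsilon,d,h_*,\Delta$, with the following property. If $q\ge q_0$, $r\le\beta n$ and $n$ is large, there are sets $U_b\subseteq V(H_b)$ such that*
$$T(\mathbf n)\le e^{3d\varepsilon n}\,n^{dr}\,\frac{n'!}{\prod_Qn'_Q!}\prod_ba(H_b[U_b])\,(\varepsilon m_b)^{|V(H_b)\setminus U_b|}.$$

*Proof.* By (5.1), a set of bin vectors of uniform measure $p$ contains at most a fraction $(h_*+\log2)/\log(1/p)$ of the objects. The bin vectors that are not wide have uniform measure $O(1/q)$. This proves the first assertion.

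Call two distinct bins a *heavy pair* if more than $nq^{-3/2}$ objects have endpoints in both. Each bin belongs to $O(\sqrt q)$ heavy pairs. The bin vectors containing a heavy pair thus have uniform measure $O(q^{-1/2})$, and they account for $O(n/\log q)$ objects.

An endpoint of any other object shares its bin with only $O(nq^{-3/2})$ endpoints whose objects also share a second bin with that object. Summed over $b$, the number of edges of $K_b[\mathbf n]$ missing from $H_b$ is therefore
$$O(\beta+1/\log q)\,n^2/q.$$

Take $\eta$ from Proposition 3.2. That proposition applies in all but a fraction $O((\beta+1/\log q)/\eta)$ of the bins. In an exceptional bin, (3.1) gives its conclusion with $U_b=\varnothing$ and an extra factor $\varepsilon^{-m_b}$. For suitable $\beta$ and $q_0$, these extra factors have product at most $e^{d\varepsilon n}$.

It remains to bound the contribution of the discarded objects,
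$$\binom nr\frac{r!}{\prod_Q(n_Q-n'_Q)!}\prod_{v\text{ discarded}}(1+\deg v).\tag{5.2}$$
Let $M(\kappa,b)$ count the endpoints in bin $b$ whose color neighbors $\kappa$. Then $\sum M(\kappa,b)\le\Delta dn$. For a uniformly chosen discarded object, subadditivity of entropy and Jensen's inequality give
$$\operatorname{Ent}(Q)+\sum_i\mathbb E\log M(\kappa,b_i)\le\sum_i\big(\operatorname{Ent}(\kappa,b_i)+\mathbb E\log M(\kappa,b_i)\big)\le d\log(\Delta dn).$$
Hence (5.2) is at most $\binom nr(\Delta dn)^{dr}$. For small $\beta$, this is at most $e^{d\varepsilon n}n^{dr}$. ∎

### 5.3. Decoding

**Lemma 5.5.** *Let $\mathcal H$ be a set of seeds of size $k$ with distinct labeled graphs and no endpoints on bin boundaries. Suppose that, in every seed of $\mathcal H$, each kept endpoint $v$ conflicts with at least $\ell_v>0$ endpoints in general position with it.*

*There is $k_0$, depending only on the model and on $q$, such that for all $U_b\subseteq V(H_b)$ at least*
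$$|\mathcal H|\,\frac{n'!}{\prod_Qn'_Q!}\prod_b\Big(a(H_b[U_b])\prod_{v\in V(H_b)\setminus U_b}\ell_v\Big)$$
*labeled graphs arise from seeds made of $n'$ objects with count vector $\mathbf n'$, a member of $\mathcal H$, and $k_0$ further objects.*

*Proof.* Reserve fixed sets of labels for the three groups. Make the following choices.

1. Choose a member of $\mathcal H$.
2. Assign the $n'$ labels to cells according to $\mathbf n'$.
3. Choose an acyclic orientation of each $H_b[U_b]$. Place these endpoints in $I_b$ in a compatible order.
4. For each remaining kept endpoint $v$, choose one of $\ell_v$ positions relative to the auxiliary endpoints that conflict with it in general position.

We now add *markers* that reveal the cells. For each pair of distinct proper cells, twin-freeness gives an object distinguishing their centers. Move its endpoints into tiny windows around the bin boundaries, keeping their order and crossing no bin midpoint. Choose the windows to contain none of the endpoints already placed. This marker distinguishes every kept object of the first cell from every kept object of the second.

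The resulting graph determines choice 1, as an induced subgraph. The markers then determine choice 2. Once the cells are known, $\bar w$ reveals the order of every conflicting pair in general position. This determines choices 3 and 4. ∎

We combine the last two lemmas. Let $Y$ be the number of graphs constructed, on $N=n-r+k+k_0$ vertices. Suppose that $\theta$ is small, $k\le\theta n+O(1)$, and
$$|\mathcal H|\ge n^{dk}e^{-O(\theta\log(1/\theta))n}.\tag{5.3}$$
Stirling's formula gives $N!/n!=n^{k-r}e^{O(\theta+\beta)n}$. Consequently,
$$\frac1n\log\frac{T(\mathbf n)}{n!^d}\le\frac1n\log\frac Y{N!^d}+J+O\Big(\varepsilon+\beta+\theta\log\frac1\theta\Big)+o(1),\tag{5.4}$$
where
$$J=\frac1n\sum_b\sum_{v\in V(H_b)}\log^+\frac{\varepsilon m_b}{\ell_v}.$$

### 5.4. Proof of Proposition 5.1

We may assume $\Phi(\mu)>-\infty$, so that $h(\mu)$ is finite. Since $g^{-1/2}$ is Lebesgue integrable, the entropy inequality gives $\int\log(1/g)\,d\mu<\infty$.

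Choose $n_Q=n\mu(Q)+O(1)$. Then (5.1) holds for large $n$, with $h_*$ independent of $q$. Keep all wide cells, and take $\mathcal H$ from Lemma 5.3 with $k=\theta n+O(1)$. It satisfies (5.3).

By Lemma 5.2(a), for an endpoint with cell $Q$ in bin $b$ we may take
$$\ell_v\ge c_2\,\theta\,g(Q)^{d-1}m_b,$$
with $c_2>0$ depending only on the model. On a wide cell $g\le2g(Q)$, so
$$\limsup_nJ\le d\int\log^+\frac{2^d\varepsilon}{c_2\theta g^{d-1}}\,d\mu.$$
This bound does not depend on $q$. For fixed $\theta$, it tends to $0$ with $\varepsilon$ by dominated convergence.

Choose $\theta$ small, then $\varepsilon$ small, then $\beta\le\theta$ small, and then $q$ large. By (4.1), Proposition 4.2 and (5.4), the lower limit of $N^{-1}\log(Y/N!^d)$ is at least $\Phi(\mu)$ minus an arbitrarily small error. Adjusting $k$ by a bounded amount reaches every large $N$.

Finally, the empirical measure of each constructed seed is within $O(\theta+\beta+1/q)+o(1)$ of $\mu$ in the Prokhorov distance. The distribution function of its endpoints is within the same order of the identity. The normalization defining $\mu_{\mathbf x}$ therefore moves the endpoints by at most this order. So $\mu_{\mathbf x}\in\mathcal U$ for our choice of parameters. ∎

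## 6. Growth constants and limits

We now deduce the two general theorems and apply them to the dense classes of [3].

### 6.1. Proof of Theorem 2.2

Compare (4.2) with Proposition 5.1 on shrinking neighborhoods of $\mu$. Since $\Phi_q$ is continuous, we obtain $\Phi\le\Phi_q$. By Proposition 4.2, $\Phi=\inf_q\Phi_q$. Thus $\Phi$ is upper semicontinuous and attains its maximum.

Let $\mathcal F\subseteq\mathcal M$ be closed, and let $s>\sup_{\mathcal F}\Phi$. Each point of $\mathcal F$ has a neighborhood on which some $\Phi_q$ is less than $s$. Taking a finite subcover and using (4.2), we find an open set $\mathcal U\supseteq\mathcal F$ with
$$|\mathcal G_n(\mathcal U)|\le n!\,|\widetilde{\mathcal G}_n(\mathcal U)|\le n!^de^{sn+o(n)}.\tag{6.1}$$
Take $\mathcal F=\mathcal M$. Lemma 5.3 shows that $\max\Phi>-\infty$. Both counting formulas now follow from (6.1) and Proposition 5.1. ∎

### 6.2. Proof of Theorem 2.3

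Let $\mu\in\mathcal M$ have a density. For each $k$, the sets of seeds realizing the various $k$-vertex graphs are open, and they have total $\mu^{\otimes k}$-measure one. Hence $\mu'\mapsto W_{\mu'}$ is continuous at $\mu$.

The subgraph densities of $G(\mathbf x)$ and $W_{\mu_{\mathbf x}}$ differ by $O(1/n)$. So if $\mu_{\mathbf x_n}\to\mu$ along seeds of growing size, then $G(\mathbf x_n)\to W_\mu$.

Let $O$ be an open set of graph limits containing $W_\mu$. For some neighborhood $\mathcal U$ of $\mu$ and all large $n$, we have $\mathcal G_n(\mathcal U)\subseteq O$. Proposition 5.1 and Theorem 2.2 give the large deviation lower bound. This also covers unlabeled graphs, since $n!\,|\widetilde{\mathcal G}_n(\mathcal U)|\ge|\mathcal G_n(\mathcal U)|$.

Let $F$ be closed. Let $\mathcal F$ be the closed set of limits of measures $\mu_{\mathbf x}$, along seeds of growing size with $G(\mathbf x)\in F$. Every $\mu\in\mathcal F$ with $\Phi(\mu)>-\infty$ has $W_\mu\in F$. By compactness, any open set containing $\mathcal F$ contains $\mu_{\mathbf x}$ for all sufficiently large such seeds. Thus (6.1) gives the upper bound.

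The sublevel sets of $I$ are continuous images of the compact superlevel sets of $\Phi$, so $I$ is good. The almost sure statement follows from the Borel–Cantelli lemma. ∎

### 6.3. Circle and permutation graphs

For chords, $\Omega=\{x_1<x_2\}$ and all pairs conflict. Hence $\Phi=2\log2+h$. Its unique maximizer is the uniform measure, and $\gamma=2$.

For permutation graphs, $K_t$ is a disjoint union of two complete relations. Their masses are $\rho_1(t)/2$ and $\rho_2(t)/2$, where $\rho_1,\rho_2$ are the marginal densities. A measure is admissible exactly when each part has mass less than $1$. This gives
$$\Phi(\mu)=h(\mu)-h(\rho_1)-h(\rho_2).$$
The maximizers are the product measures in $\mathcal M$, all of which generate uniform permutations, and $\gamma=1$.

Theorem 2.3 therefore recovers both graphon limits of [3], without any theorem on unique representation.

## 7. Boxes and partial orders

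In this section we prove Theorem 2.4. We first estimate $\Phi$ in terms of conflict degrees, and then show that sparse measures cannot be optimal. The constants $C$ below are absolute.

### 7.1. Conflict degrees

Let $\mu\in\mathcal M$ have density $\rho$ and finite entropy. Define
$$D_i(x)=d\,\nu_{x_i}\{(y,j)\text{ conflicting with }(x,i)\},\qquad\Psi(\mu)=\int\log\frac{D_1\cdots D_d}{\rho}\,d\mu.$$

For a finite graph $K$ with loops, write $\deg_\nu(v)$ for the $\nu$-mass of the neighbors of $v$. By (3.1) and Lemma 3.1,
$$\int\log\deg_\nu\,d\nu\le A(K,\nu)\le1+\int\log\deg_\nu\,d\nu.$$
By (4.3) and monotone convergence, the same holds for $(K_t,\nu_t)$. Therefore
$$\Psi\le\Phi\le\Psi+d.\tag{7.1}$$

### 7.2. The lower bound on $\gamma$

For orders, let
$$f(t)=2(1-1/d)\mathbf 1_{t<1/2}+1/d,\qquad \check f(t)=f(1-t),\qquad\rho=\tfrac12(f^{\otimes d}+\check f^{\otimes d}).$$
This defines a measure in $\mathcal M$ with $\rho\le2^d$. Counting only the points above $x$,
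$$D_i(x)\ge\frac1{2d}\prod_{j\ne i}(1-1/d)\min\{1,2(1-x_j)\}.$$
Under $f$, the mean of $\log\min\{1,2(1-t)\}$ is $-1/(2d)$. The argument under $\check f$ is symmetric. Hence $\int\log D_i\,d\mu\ge-\log d-C$.

For boxes in $\mathbb R^k$, with $k=d/2\ge2$, take independent sides $[l,r]$ with density
$$4(1-1/k)\mathbf 1_{l<1/2<r}+(2/k)\mathbf 1_{l<r}.$$
Again $\mu\in\mathcal M$ and $\rho\le2^d$. The densities of left and right endpoints at $t$ are at least $2(1-t)/k$ and $2t/k$, respectively.

A random side meets a given $[l,r]$ with probability at least $(1-1/k)\min\{1,2r,2(1-l)\}$. The mean logarithm of this quantity is at least $-C/k$. Since $D_i$ is one endpoint density times $k-1$ such probabilities, we again get $\int\log D_i\,d\mu\ge-\log d-C$.

In both cases, (7.1) gives
$$\log\gamma\ge-d\log d-Cd.\tag{7.2}$$
The remaining case $k=1$ is absorbed into $C$.

### 7.3. The upper bound and the density

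Let $\mu$ be a maximizer, and let $\sigma$ be the measure with density $D_1\cdots D_d$. It has a geometric meaning in terms of independent $\mu$-random objects $y^1,\dots,y^d$.

- For boxes, form $x$ by taking its $i$th endpoint to be the opposite endpoint of $y^i$ on the same axis. Then $\sigma$ is the law of $x$, restricted to the event that $x$ is a box touching every $y^i$.
- For orders, put $x_i=y^i_i$. Then $\sigma$ is the law of $x$, restricted to the event that every $y^i$ is comparable with $x$. Let $B$ be the set of indices $i$ with $y^i\le x$.

Call such a tuple *valid*. For boxes, $y^i$ must be extreme among the $d$ objects in the relevant direction, so a set of $d$ objects has at most one valid ordering. For orders, it has at most one for each $B$. Hence
$$\sigma(\Omega)\le2^d/d!\le(2e/d)^d.\tag{7.3}$$
Jensen's inequality gives $\Psi\le\log\sigma(\Omega)$. With (7.1), this proves the upper bound on $\gamma$.

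For the density we use the following fact, which comes from [4].

*Among at most $m$ points of $\mathbb R^k$ with distinct coordinates, where $m\geq k$, consider the $k$-sets in which each point is maximal in exactly one coordinate, and whose coordinatewise maximum dominates no other point. There are at most $2\binom m{\lfloor k/2\rfloor}$ of them.*

To see this, replace each coordinate by $R^{\text{rank}}$, with $R$ large. Rescale the axes so that the maximum of the given set is $(1,\dots,1)$. Its points are then close to the basis vectors, and every other point has a coordinate at least $R$. The set therefore spans a facet of the convex hull, and the upper bound theorem [17] applies.

Now sample $m\ge2d$ objects. Call a valid tuple *empty* if its object $x$ meets, or is comparable with, no other sampled object.

For boxes, the fact applies in $\mathbb R^d$ after negating right endpoints. For orders, suppose by symmetry that $k=|B|\ge d/2$. Choose the set of $d-k$ upper points, which determines $x_i$ for $i\notin B$. Then apply the fact in the coordinates $B$ to the sampled points lying strictly below $x$ in all other coordinates. This leaves at most $2\binom m{d-k}\binom m{\lfloor k/2\rfloor}$ tuples for each $B$.

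Since $d-k+\lfloor k/2\rfloor\le3d/4$, both models have at most $C^d(m/d)^{3d/4}$ empty tuples.

Let $F(x)$ be the $\mu$-measure of the objects meeting, or comparable with, $x$. Following Clarkson and Shor [8], we take expectations:
$$(m/2)^d\int(1-F)^m\,d\sigma\le C^d(m/d)^{3d/4}.$$
For $\varepsilon\le1/2$, the choice $m=\lceil d/\varepsilon\rceil$ yields
$$\sigma\{F\le\varepsilon\}\le(C\varepsilon^{1/4}/d)^d.$$

Suppose that $\int F\,d\mu\le\varepsilon/2$. Then $\mu\{F\le\varepsilon\}\ge1/2$. Apply Jensen's inequality separately on this set and its complement, and use (7.3). We obtain
$$\Phi(\mu)\le-d\log d+Cd+\frac d8\log\varepsilon.$$
For a sufficiently small absolute constant $\varepsilon$, this contradicts (7.2). So every maximizer has density greater than $\varepsilon/2$, and Theorem 2.3 completes the proof. ∎

## 8. Unit cube graphs

In this section we prove Theorem 2.5. Cubes in a bounded window form an endpoint model. We show that unbounded configurations do not increase the growth constant.

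### 8.1. Bounded windows

Represent a cube by its center, so that adjacency means sup distance less than $1$. After a perturbation, all coordinates have distinct nonzero fractional parts. Take the integer part of a center as its color, and the fractional parts as its endpoints.

For $L\ge1$, the colors $\{0,\dots,L\}^d$ give an endpoint model. It is twin-free. Indeed, let $p\ne p'$ be centers with $p_j<p'_j$, and move $p$ along axis $j$ to a point adjacent to exactly one of them. If $p'_j>1$, move it into $(p_j-1,\min(p'_j-1,p_j+1))\cap(0,\infty)$. Otherwise move it into $(p_j+1,p'_j+1)$.

Let $\gamma_L$ be the growth constant of this model, and let $\gamma_\infty=\sup_L\gamma_L$. Theorem 2.2 gives the required lower bounds. It remains to prove that $\gamma_\infty<\infty$ and that $n!\,|\widetilde{\mathcal C}_n|\le n!^d\gamma_\infty^ne^{o(n)}$.

### 8.2. Typical configurations have bounded color entropy

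Call two colors in $\mathbb Z^d$ neighbors if their sup distance is at most $1$. Only objects of neighboring colors can be adjacent.

By translating the components of the set of occupied colors, we may assume that this set contains $0$ and is connected by steps of length at most $2$. There are at most $C^s$ such sets of size $s$, where $C$ now depends on $d$. So there are $e^{O(n)}$ possible *profiles* $(n_\kappa)$ of color counts.

Fix a profile, with entropy $E=\operatorname{Ent}(n_\kappa/n)$. Let $n^+_\kappa$ count the objects whose color neighbors $\kappa$. The graph is determined by $d$ acyclic orientations, one for each axis, of the graph joining objects of neighboring colors. Relabelings within a color act freely on these orientations. By (3.1), $n!$ times the number of unlabeled graphs with this profile is at most
$$\frac{n!}{\prod_\kappa n_\kappa!}\prod_\kappa(n_\kappa^+)^{dn_\kappa}\le n^{dn}e^{-(d-1)En+d3^dn}.$$
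Here we used $\sum n_\kappa\log(n_\kappa^+/n_\kappa)\le\sum n^+_\kappa\le3^dn$.

This proves that $\gamma_\infty<\infty$. Since $d\ge2$ and $\gamma_1>0$, there is also a constant $h_0$ such that profiles with $E>h_0$ account for an exponentially small fraction of the labeled or unlabeled graphs.

If $E\le h_0$, some color has at least $e^{-h_0}n$ objects, and these form a clique. This proves the last assertion of Theorem 2.5.

### 8.3. Reduction to a bounded window

If $E\le h_0$ and $s$ colors are occupied, then $s!\le n!/\prod n_\kappa!\le e^{h_0n}$. Hence $s=o(n)$, and only $e^{o(n)}$ profiles remain. For each $n$, choose one that accounts for the most unlabeled graphs.

Pass to a subsequence attaining $\limsup n^{-1}\log(|\widetilde{\mathcal C}_n|/n!^{d-1})$, along which the decreasingly ordered color frequencies converge to $p_1\ge p_2\ge\cdots$. We have
$$\sum_jp_j\log(1/p_j)\le h_0.$$
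For each $n$, the $j$th largest frequency is at most $1/j$. So the colors beyond the $M$ most frequent have total frequency at most $h_0/\log M$.

Fix $q$, and normalize the fractional parts so that every bin contains $dn/q+O(1)$ endpoints. Define $K_b$ as before, but delete the edges between non-neighboring colors. Lemmas 4.1 and 5.4 remain valid, with $\Delta=3^d$.

The chosen profile is refined by $e^{o(n)}$ count vectors. One of them therefore satisfies
$$n!\,|\widetilde{\mathcal C}_n|\le e^{o(n)}T(\mathbf n).\tag{8.1}$$
We also have
$$T(\mathbf n)\le e^{n(h_0+\operatorname{Ent}(b_1,\dots,b_d))}\prod_bm_b!.$$
Together with $\gamma_1>0$, these two bounds imply (5.1), with $h_*$ independent of $q$.

Keep the wide cells whose color has rank $j\le M$ with $p_j>0$. The discarded fraction is at most $h_0/\log M+O(1/\log q)+o(1)$. Translate the components of the set of kept colors into $\{0,\dots,3M-1\}^d$, leaving them mutually non-neighboring. This does not change the graphs $H_b$.

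For each kept color $\kappa$, apply Lemma 5.3 to the model with colors $\kappa+\{0,1\}^d$ and size $k_\kappa=\lfloor\theta n_\kappa\rfloor$. Let $\mathcal H$ consist of all unions of one such seed for each $\kappa$, slightly perturbed to have distinct endpoints. With $k=\sum k_\kappa$,
$$|\mathcal H|\ge\prod_\kappa(c_1k_\kappa)^{dk_\kappa}\ge n^{dk}e^{-d\theta(\log(1/(c_1\theta))+h_0)n-o(n)}.$$
Thus (5.3) holds, with a constant independent of $M$ and $q$.

Let $e_i$ be the $i$th basis vector. The $i$th endpoint of an object of color $\kappa$ conflicts with the $i$th endpoint of every object of color $\kappa+e_i$. For $q\ge4d$, at least $(q/2)^{d-1}$ of the corresponding letters are in general position with it. For the color of rank $j$, we may therefore take $\ell_v\ge c_3\theta p_jm_b$, with $c_3>0$ depending only on $d$. It follows that
$$\limsup_nJ\le d\sum_jp_j\log^+\frac{\varepsilon}{c_3\theta p_j}.$$
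This bound does not depend on $M$ or $q$. For fixed $\theta$, it tends to $0$ with $\varepsilon$.

Apply Lemma 5.5 in the model with $L=3M$. By Theorem 2.2, the number of graphs constructed satisfies $Y\le N!^d\gamma_\infty^Ne^{o(n)}$.

Choose $\theta$, then $\varepsilon$, then $\beta$ small, and then $M$ and $q$ large. Equations (5.4) and (8.1) give
$$\limsup_n\frac1n\log\frac{|\widetilde{\mathcal C}_n|}{n!^{d-1}}\le\log\gamma_\infty.\qquad∎$$

## Appendix A. Proofs of the results on acyclic orientations

### A.1. Proof of Lemma 3.1

Let $t(\mathbf m)=a(K[\mathbf m])/\prod_vm_v!$. This counts the acyclic orientations in which each of the cliques has a prescribed order. Placing one orientation before another gives $t(\mathbf m+\mathbf m')\ge t(\mathbf m)t(\mathbf m')$.

If $\mathbf r$ has sum $r$, we also have
$$t(\mathbf m)\le t(\mathbf m+\mathbf r)\le t(\mathbf m)\,|K|^r\binom{m+r}r^{|K|}.$$
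For the upper bound, take a linear extension. Record the order of the $r$ additional vertices and their interleaving with each old clique.

Moreover $1\le t(\mathbf m)\le|K|^m$. Apply Fekete's lemma in rational directions and use the preceding inequalities. We find that $m^{-1}\log t(\mathbf m)\to\tau(\nu)$ whenever $\mathbf m/m\to\nu$, where $\tau$ is continuous and concave on the simplex.

The series (3.2) equals $\sum_{\mathbf m}t(\mathbf m)s^m\prod_vz_v^{m_v}$. So a positive vector $z$ is admissible exactly when
$$\tau(\nu')<-\sum_v\nu'_v\log z_v\quad\text{for every }\nu'\text{ in the simplex}.$$
A continuous concave function is the infimum of the affine functions strictly above it. Restricting $K$ to the support of $\nu$ and writing $z=\zeta\nu$, we obtain
$$A(K,\nu)=\tau(\nu)+\sum_v\nu_v\log\nu_v.$$
Stirling's formula completes the proof. ∎

### A.2. Proof of Proposition 3.2

Order the edges of $G$. A *broken circuit* is a cycle with its smallest edge removed. An *NBC forest* is a spanning subgraph containing no broken circuit. Let
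$$p(G,s)=\sum_{F\text{ NBC forest}}s^{\text{number of components of }F}.$$
Whitney's theorem [21] says that $p(G,s)=(-1)^{|V(G)|}\chi_G(-s)$, where $\chi_G$ is the chromatic polynomial. In particular, $p$ does not depend on the order of the edges. Stanley's theorem [20] gives $p(G,1)=a(G)$.

Root each tree, and let each vertex choose its parent or be a root. This shows that
$$p(G,s)\le\prod_v(s+\deg v).\tag{A.1}$$

**Step 1: deleting edges.** Root each tree of an NBC forest $F'$ of $G$ at its least vertex. The parent edges of the vertices outside $H$ can be chosen in at most $\prod_{v\notin V(H)}(1+\deg_Gv)$ ways.

The intersection $F'\cap H$ is an NBC forest of $H$, say with $j$ components. Every remaining edge of $F'$ is the parent edge of the top vertex of one of these components. So there are at most $j$ remaining edges, and all are missing from $H$. For $s\ge1$, they can be chosen in at most
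$$\sum_{i\le j}\frac{(\eta m^2)^i}{i!}\le s^je^{\eta m^2/s}$$
ways. Therefore
$$a(G)\le e^{\eta m^2/s}\,p(H,s)\prod_{v\notin V(H)}(1+\deg_Gv).\tag{A.2}$$

**Step 2: reducing $s$ to $1$.** For $1\le s\le\lambda\le m$, put
$$P(s)=\sum_{U\subseteq V(H)}\lambda^{|V(H)\setminus U|}\,p(H[U],s).$$
We claim that
$$P(s)\le P(1)\exp\big(63m(s/\lambda)^{1/3}\big).\tag{A.3}$$

Let $c(B)$ count the NBC spanning trees of $H[B]$. A broken circuit is connected, so the components of an NBC forest can be chosen independently. Thus $P(s)$ is the total weight of the pairs $(U,\pi)$, where $\pi$ is a partition of $U$, with weight
$$\lambda^{|V(H)\setminus U|}\prod_{B\in\pi}s\,c(B).$$
Choose a random pair with probability proportional to its weight. Then $sP'(s)/P(s)=\mathbb E|\pi|$.

For an edge $uv$ of $H[B]$, we have the identity
$$c(B)=\sum_{\substack{B=B_1\sqcup B_2\\u\in B_1,\ v\in B_2}}c(B_1)c(B_2).\tag{A.4}$$
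To see this, make $uv$ the smallest edge. Every NBC spanning tree then contains $uv$. Deleting it gives a bijection with the two-component NBC forests that separate $u$ from $v$.

Put $\xi=s/\lambda$ and $L=\xi^{-1/3}$. Let $X$ be the union of the blocks of size at most $L$, and write $E(Y)$ for the number of edges of $H[Y]$. Merging two blocks by means of (A.4) gives, for each edge $uv$,
$$\mathbb P(u,v\in X)\le(1+s)\,\mathbb P(u,v\text{ lie in one block of size at most }2L).$$
Blocks of size at most $2L$ contain at most $Lm$ edges in total. Hence
$$\mathbb E\,E(X)\le2sLm.\tag{A.5}$$

Fix a set $Y$ of size $y\ge1$. Removing $Y$ from $U$, and then using (A.1) and the arithmetic–geometric mean inequality, gives
$$\mathbb P(X=Y)\le\frac{p(H[Y],s)}{\lambda^y}\le\Big(\frac{s+2E(Y)/y}{\lambda}\Big)^y.$$
Call $Y$ *sparse* if $s+2E(Y)/y\le\lambda y/(2em)$. Since $\binom my\le(em/y)^y$, the probability that $X$ is sparse of size $y$ is at most $2^{-y}$. Sparse sets thus contribute at most $2$ to $\mathbb E|X|$.

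A set that is not sparse satisfies $y\le4em\xi$ or $y^2\le8emE(Y)/\lambda$. By (A.5) and Jensen's inequality,
$$\mathbb E|\pi|\le\frac mL+\mathbb E|X|\le\frac mL+2+4em\xi+4m\sqrt{e\xi L}\le21m\xi^{1/3},$$
where we used $1/m\le\xi\le1$. Integrating this bound on $sP'(s)/P(s)$ proves (A.3).

**Step 3: choosing the parameters.** Take $\lambda=\varepsilon^2m/2$ and $s=\sqrt\eta\,m$. Choose $\eta$ so small that
$$\sqrt\eta+63\big(2\sqrt\eta/\varepsilon^2\big)^{1/3}\le\varepsilon/2.$$
Then $1\le s\le\lambda$ for large $m$. We have $p(H,s)\le P(s)$, and
$$P(1)\le(1+\varepsilon/2)^m\max_{U\subseteq V(H)}a(H[U])\,(\varepsilon m)^{|V(H)\setminus U|}.$$
Combining these bounds with (A.2) and (A.3) proves the proposition. ∎
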